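\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Global Torelli for the Calabi--Yau covers of $E^{[n]}$]{The global Torelli theorem for the Calabi--Yau covers of Hilbert schemes of Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an Enriques surface $E$ and $n\geq2$, the universal cover $X_E$ of the Hilbert scheme $E^{[n]}$ is a Calabi--Yau manifold of dimension $2n$. We prove that the Calabi--Yau manifolds birational to such covers form a class closed under K\"ahler deformations in the large (Theorem 1.1), and that they satisfy the global Torelli theorem (Theorem 1.2). For $n\geq3$ we classify all K\"ahler deformations of $X_E$ up to isomorphism, together with their K\"ahler cones. Each is the double cover of a moduli space of Bridgeland stable objects on an Enriques surface (Theorem 1.3).
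\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$, and $n\geq 2$. Let $E$ be an Enriques surface and $X_E\to E^{[n]}$ the universal cover of its Hilbert scheme of $n$ points. This cover has degree two, and $X_E$ is a Calabi--Yau manifold \cite{NW,OS}. Our aim is to describe the whole deformation class of $X_E$ by periods. Deformation equivalence always refers to smooth proper families with K\"ahler fibres.

Fantechi \cite{Fa} showed that the small deformations of $E^{[n]}$ come from $E$, and Hayashi \cite[Theorem 1.1]{H} proved the same for $X_E$. These results do not control smooth limits, and we will see that a smooth limit need not be isomorphic to any $X_{E'}$. Our first theorem says that the birational type of the construction does survive.

\begin{thm}\label{thm:1}
Let $Y_0$ be a Calabi--Yau manifold birational to $X_{E_0}$ for an Enriques surface $E_0$. Then every compact K\"ahler manifold deformation equivalent to $Y_0$ is birational to $X_E$ for some Enriques surface $E$.
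\end{thm}

Besides $X_{E_0}$ itself, one can take for $Y_0$ the universal cover of a $2n$-dimensional moduli space of stable sheaves on $E_0$ with odd rank, primitive Mukai vector, fixed determinant and generic polarization. Indeed, Nuer and Yoshioka \cite{NY} proved that these spaces are birational to Hilbert schemes.

Next we consider the Torelli problem. For $n\geq3$, the manifold $X_E$ determines $E^{[n]}$ by \cite[Theorem 1.3]{H}, and $E^{[n]}$ determines $E$ by Sarkar \cite{Sa}. Both results compare manifolds already known to come from surfaces. For deformations of Hilbert schemes of $K3$ surfaces one has a much stronger statement, Verbitsky's global Torelli theorem \cite{Ve}. We prove its analogue, in the form given by Markman \cite{Ma}. A \emph{parallel transport operator} is a composite of parallel transports in families and maps induced by isomorphisms.

\begin{thm}\label{thm:2}
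Let $Y$ be a Calabi--Yau manifold birational to some $X_E$. Let $\psi:H^*(Y,\C)\to H^*(Y',\C)$ be a parallel transport operator such that $\psi(H^{2n,0}(Y))=H^{2n,0}(Y')$.
\begin{enumerate}
\item The manifolds $Y$ and $Y'$ are birational.
\item If $\psi$ sends a K\"ahler class to a K\"ahler class, there is an isomorphism $f:Y\to Y'$ with $f_*=\psi$ on $H^2(Y,\C)$ and on $H^{2n,0}(Y)$.
\item If moreover $Y$ is deformation equivalent to $X_E$, there is exactly one isomorphism $f$ with $f_*=\psi$ on all of $H^*(Y,\C)$.
\end{enumerate}
\end{thm}

For Calabi--Yau threefolds, Voisin \cite{Vo} proved a generic Torelli theorem for quintics, and Sheng and Xu \cite{SX} proved a global one for a family of cyclic covers. On the other hand, deformation equivalent threefolds with isometric Hodge structures need not be birational \cite{OR}. The preprint \cite{LST} claims injectivity of the marked polarized period map in general; we do not use it.

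Finally we determine which periods and K\"ahler classes occur. Let $\Lambda$ be the $K3$ lattice, $\theta$ its Enriques involution, and $M=U\oplus E_8(-1)$ the Enriques lattice. The invariant lattice of $\theta$ is $M(2)$, and we write $\tilde u\in\Lambda$ for the vector corresponding to $u\in M$. The anti-invariant lattice $N$ has signature $(2,10)$. Fix a component $P$ of the positive cone of $M_\R$ and a component $D$ of
\[
\{\omega\in\mathbb P(N_\C):\omega^2=0,\ \omega\cdot\bar\omega>0\}.
\]
Let $\Gamma$ be the group of isometries of $\Lambda$ that commute with $\theta$ and preserve $P$ and $D$. Let $D^0\subset D$ be the complement of the hyperplanes $d^\perp$ with $d\in N$ and $d^2=-2$. Each $\omega\in D^0$ is the period of an Enriques surface $E_\omega$. Put
\[
\Delta(\omega)=\{r\in M: r^2=-2,\ \tilde r+r'\in2\Lambda\text{ for some }r'\in N\cap\omega^\perp\text{ with }r'^2=-4\}.
\]
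For $h\in P$, let $\phi(h)$ be the least value of $|h\cdot u|$ on nonzero isotropic vectors $u\in M$. Write $2\delta$ for the class of the Hilbert--Chow divisor. For $n\geq3$ we have $H^2(X_E,\R)=M_\R\oplus\R\delta$. Define
\begin{align*}
C_n&=\{h-a\delta: h\in P,\ 0<na<\phi(h)\},\\
\Omega_n&=\{(\omega,h-a\delta)\in D^0\times C_n:\ h\cdot r\neq ma\text{ for }r\in\Delta(\omega),\ m=0,\dots,n-1\}.
\end{align*}

\begin{thm}\label{thm:3}
Let $n\geq3$. Consider pairs $(Y,\kappa)$, where $Y$ is a compact K\"ahler manifold deformation equivalent to $X_E$ and $\kappa$ is a K\"ahler class on $Y$.
\begin{enumerate}
\item The period of $Y$ and the class $\kappa$ define a bijection from the set of isomorphism classes of such pairs onto $\Omega_n/\Gamma$.
\item If $Y$ has period $\omega$, then $Y$ is the universal cover of a moduli space of Bridgeland stable objects on $E_\omega$ with Chern character $(1,0,-n)$ and trivial determinant.
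\end{enumerate}
\end{thm}

By Yau's theorem, $\Omega_n/\Gamma$ therefore parametrizes the Ricci-flat K\"ahler manifolds in this deformation class.

\begin{cor}\label{cor}
Let $n\geq3$.
\begin{enumerate}
\item Every compact K\"ahler manifold deformation equivalent to $E^{[n]}$ is one of the moduli spaces in Theorem \ref{thm:3}(2).
\item If $E_\omega$ contains no smooth rational curve, every $Y$ with period $\omega$ is isomorphic to $X_{E_\omega}$. Otherwise some $Y$ with period $\omega$ is not isomorphic to any $X_{E'}$.
\item For every Enriques surface $E$, the class $h-a\delta$ is ample on $E^{[n]}$ if and only if it lies in $C_n$ and $h\cdot R>(n-1)a$ for all smooth rational curves $R\subset E$.
\end{enumerate}
\end{cor}

When $E$ has no smooth rational curve, part (3) is a theorem of Nuer \cite{Nu}, which we use. He raises there the problem of extending his results to the remaining surfaces.

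The proofs have two main steps. A count of crepant divisors shows that no smooth limit has its period on $D\setminus D^0$ (Proposition \ref{pro:boundary}). A numerical estimate then finds all destabilizing classes over $C_n$, on every Enriques surface (Lemma \ref{lem:walls}). To pass from stability conditions to divisors we follow Bayer and Macr\`i \cite{BM}, as do \cite{BHL,Nu} for Hilbert schemes.

\begin{rem}
For $n=2$ one has $b_2(X_E)=12$. Theorems \ref{thm:1} and \ref{thm:2} include this case, but we do not determine its K\"ahler cones.
\end{rem}

\section{Preliminaries}

By a Calabi--Yau manifold we mean a simply connected compact K\"ahler manifold $Y$ with trivial canonical bundle and $h^{k,0}(Y)=0$ for $0<k<\dim Y$. In dimension at least three, $Y$ is projective and its K\"ahler cone is open in $H^2(Y,\R)$. Its Kuranishi family is universal and projective over a ball, and the period map given by the volume form is an immersion (local Torelli). \emph{Very general} will mean outside a meagre subset.

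Let $\pi:K\to E$ be the $K3$ cover of an Enriques surface, with involution $\sigma$. A \emph{marking} of $E$ is an isometry $H^2(K,\Z)\to\Lambda$ that carries $\sigma^*$ to $\theta$, the period into $D$, and the ample classes of $E$ into $P$. We recall the theory of Horikawa and Namikawa; see \cite{Na} and \cite[Chapter VIII]{BHPV}. The period lies in $D^0$, and it identifies the Kuranishi space with a ball in $D^0$. If $\omega\in D^0$ and $h\in P$ is orthogonal to no element of $\Delta(\omega)$, there is a unique marked Enriques surface with period $\omega$ on which $h$ is K\"ahler. Its underlying surface $E_\omega$ does not depend on $h$. Classes of smooth rational curves lie in $\Delta(\omega)$, and every element of $\Delta(\omega)$ is effective up to sign. If $\Delta(\omega)=\emptyset$, the surface is called \emph{unnodal}; this holds for very general $\omega$. Since $D^0$ is connected, so is the space of marked Enriques surfaces.

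On $P$, the function $\phi$ is locally the minimum of finitely many linear forms. By \cite[Corollary 2.7.1]{CD}, homogeneity and continuity,
\begin{equation}\label{eq:phi}
\phi(h)^2\leq h^2\qquad(h\in P).
\end{equation}
Nuer's theorem \cite{Nu} states that the ample cone of $E^{[n]}$ is $C_n$ when $E$ is unnodal.

Let $\rho$ be the covering involution of $X_E$. Let $H\subset\langle\sigma\rangle^n\rtimes\mathfrak S_n$ be the subgroup of elements that involve $\sigma$ an even number of times. By \cite[Theorem 2.7, Sections 3 and 5]{H}, the manifold $X_E$ is a resolution of $K^n/H$, and
\begin{equation}\label{eq:hodge}
h^{2n-1,1}(X_E)=10,\qquad b_2(X_E)=10+e_n,
\end{equation}
where $e_2=2$ and $e_n=1$ for $n\geq3$. The construction of $X_E$ from $(K,\sigma)$ works in families.

Nieper-Wi{\ss}kirchen \cite{NW} gives a natural isomorphism between $H^*(X_E,\C)[2n]$ and the weight $n$ part of
\[
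\bigoplus_{\mathbb L}\operatorname{Sym}\Big(\bigoplus_{k\geq1}H^*(E,\mathbb L^{\otimes k})[2]\Big).
\]
Here $\mathbb L$ runs over the two summands of $\pi_*\C$, and the $k$-th inner term has weight $k$. The isomorphism is defined by incidence correspondences, so it is flat in families. Thus a marking of $E$ gives a \emph{standard marking} $H^*(X_E,\C)\cong A$, where $A$ is a fixed graded space with an action of $\Gamma$. The space $A^{2n}$ contains $\operatorname{Sym}^nN_\C$, pulled back from $K^n/H$, and $H^{2n,0}(X_E)=\C\omega^n$. If $\Delta(\omega)=\emptyset$, we write $X_\omega$ for the unique standard marked manifold with period $\omega$.

The first lemma uses the argument of \cite[Section 4]{H}.

\begin{lem}\label{lem:natural}
Suppose that an isomorphism $f:X_E\to X_{E'}$ identifies the pullbacks of two ample classes on $K^n/H$ and $K'^n/H$. Then $f$ or $\rho f$ is induced by an isomorphism $g:K\to K'$ with $g\sigma=\sigma'g$.
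\end{lem}

\begin{proof}
By the hypothesis, $f$ descends to $K^n/H\cong K'^n/H$. The group $H$ acts freely in codimension one, so the free locus in $K^n$ is the universal cover of the smooth locus of $K^n/H$. Lifting and normalizing gives an isomorphism $K^n\to K'^n$ that conjugates $H$ to $H$. Up to a permutation it is a product $g_1\times\dots\times g_n$, by \cite[Theorem 4.1]{Og}. Conjugating transpositions gives $g_ig_1^{-1}\in\{1,\sigma'\}$. Conjugating $(\sigma,\sigma,1,\dots,1)$ gives $g_1\sigma g_1^{-1}=\sigma'$. Take $g=g_1$.
\end{proof}

\begin{lem}\label{lem:continue}
Let $U$ be a ball, $\cY\to U$ a smooth projective family, and $\cZ\to U$ a flat projective family of normal varieties that are not ruled. Suppose that birational maps $f_t:Z_t\dashrightarrow Y_t$ are given for $t$ in a non-meagre set.
\begin{enumerate}
\item $Z_t$ and $Y_t$ are birational for every $t\in U$.
\item Suppose that $\cZ\to U$ is smooth. There is a $t_0$ such that, for very general $t$, some birational map $Z_t\dashrightarrow Y_t$ has a graph with the same cohomology class as the graph of $f_{t_0}$. If the given maps are isomorphisms, these maps can be chosen to be isomorphisms.
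\end{enumerate}
\end{lem}

\begin{proof}
The relative Chow space of $\cZ\times_U\cY$ has countably many irreducible components, each proper over $U$. So some component $W$ contains the graph of some $f_{t_0}$ and surjects onto $U$. The degrees of the cycles over both factors are constant on $W$, and so is their class in case (2). The reduced irreducible cycles form a nonempty Zariski open set $W^\circ\subset W$, and they are graphs of birational maps. Those that are finite over both factors form a Zariski open set of graphs of isomorphisms. A nonempty Zariski open subset of $W$ meets the very general fibre over $U$. This proves (2).

For (1), choose a disc in $W$ whose centre lies over $t$ and whose other points lie in $W^\circ$. Over this disc the two total spaces are bimeromorphic. An exceptional divisor over a smooth space is ruled, so $Z_t$ is the strict transform of $Y_t$; this is \cite[Theorem 1]{MM}.
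\end{proof}

For threefolds, the next lemma is due to Koll\'ar and Mori \cite[12.6.2]{KM}.

\begin{lem}\label{lem:flop}
Let $X$ and $Y$ be birational Calabi--Yau manifolds of dimension at least three. Let $\cX\to B$ be a smooth projective family over a smooth variety, with fibre $X$ over $b$. Over an \'etale neighbourhood of $b$, there is a smooth projective family $\cY$, birational to $\cX$ over the base, with fibre $Y$ over $b$.
\end{lem}

\begin{proof}
By \cite{Ka}, $X$ and $Y$ are joined by flops $X_i\to W_i\leftarrow X_{i+1}$ of projective $\Q$-factorial terminal varieties. Each $X_i$ has trivial canonical class and $H^1(\cO)=H^2(\cO)=0$. Suppose that a flat projective deformation $\cX_i\to B$ of $X_i$ has been constructed. We pass freely to \'etale neighbourhoods of $b$. Then $K_{\cX_i}$ is trivial, and any given line bundle on $X_i$ extends.

The pullback of an ample bundle on $W_i$ and its positive powers have no higher cohomology, by Kawamata--Viehweg vanishing. Hence $X_i\to W_i$ extends to a small contraction $\cX_i\to\mathcal W_i$. Extend a line bundle $L$ that is anti-ample over $W_i$. The flop $\cX_{i+1}\to\mathcal W_i$ with respect to this extension exists by \cite{BCHM}. It remains to identify its fibre $X'$ over $b$.

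Let $S$ be the pullback of the sum of the coordinate hyperplanes at $b$. By inversion of adjunction, $(\cX_i,S)$ is dlt, and all its log canonical centres contain $X_i$. The flop is crepant for this pair and is an isomorphism at the generic points of these centres. Thus $(\cX_{i+1},S)$ is dlt, and its only log canonical centre inside $X'$ is the transform of $X_i$. In a dlt pair, each component of an intersection of components of the reduced boundary is a normal log canonical centre \cite[Theorem 4.16]{Ko}. So $X'$ is irreducible of dimension $\dim X$. Since $\cX_{i+1}$ is Cohen--Macaulay, it is flat over $B$ near $X'$, and $X'$ is reduced, hence normal.

The canonical class of $X'$ is trivial and $W_i$ is terminal, so $X'\to W_i$ is small. The transform of $L$ is ample over $W_i$. Therefore $X'=X_{i+1}$, and the lemma follows by induction.
\end{proof}

\section{Proof of Theorem 1.1}

Fix $Y_0$ and $E_0$ as in the theorem, and mark $E_0$. Let $\fM$ be the set of isomorphism classes of pairs $y=(Y_y,\mu_y)$, where $\mu_y:H^*(Y_y,\C)\to H^*(Y_0,\C)$ is a parallel transport operator. By universality and local Torelli, the Kuranishi spaces are charts making $\fM$ a connected complex manifold, possibly non-Hausdorff. Birational Calabi--Yau manifolds have the same Hodge numbers by Kontsevich's theorem \cite{DL}. So \eqref{eq:hodge} gives
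\begin{equation}\label{eq:dim}
\dim\fM=10,\qquad b_2(Y_y)=10+e_n.
\end{equation}

Take an algebraic family of Enriques surfaces, with their $K3$ covers, whose germ at a point is the Kuranishi family of $E_0$. Apply Lemma \ref{lem:flop} to the associated family of manifolds $X_E$. We obtain a deformation $\cY\to U$ of $Y_0$ over a ball $U\subset D^0$. By Lemma \ref{lem:continue}(2), for very general $\omega\in U$ there is a birational map $X_\omega\dashrightarrow Y_\omega$ whose graph has a fixed class $c$. This class defines a map
\[
c_*:A\to H^*(Y_0,\C).
\]
When $Y_0=X_{E_0}$, we use the family of the $X_E$ itself and the identity maps. Then $H^*(Y_0,\C)=A$ and $c_*=\mathrm{id}$.

\begin{pro}\label{pro:period}
There is a local isomorphism $p:\fM\to D$ such that $c_*(p(y)^n)$ spans $\mu_y(H^{2n,0}(Y_y))$, and this line determines $p(y)$. For $y\in p^{-1}(D^0)$ the following hold.
\begin{enumerate}
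\item $Y_y$ is birational to $X_{E_{p(y)}}$.
\item If $y$ is very general, there is a birational map $f_y:X_{p(y)}\dashrightarrow Y_y$ whose graph has class $c$. If $Y_0=X_{E_0}$, it can be chosen to be an isomorphism.
\end{enumerate}
\end{pro}

\begin{proof}
Let $Q\subset\mathbb P(N_\C)$ be the quadric $\omega^2=0$, and let $T$ be the span of the tensors $\omega^n$ with $\omega\in Q$. A birational map identifies volume forms. So for very general $\omega\in U$, the class $c_*(\omega^n)$ spans $H^{2n,0}(Y_\omega)$, the transposed correspondence sends it back to $\omega^n$, and
\begin{equation}\label{eq:HR}
\int_{Y_0}c_*(\omega^n)\cup\overline{c_*(\omega^n)}=k\,(\omega\cdot\bar\omega)^n
\end{equation}
for a constant $k\neq0$. These $\omega^n$ span $T$. Hence $c_*$ is injective on $T$, and $\nu(\omega)=[c_*(\omega^n)]$ defines a closed embedding $\nu:Q\to\mathbb P(H^{2n}(Y_0,\C))$. By analyticity, \eqref{eq:HR} holds on all of $Q$.

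The period map of $\cY\to U$ is $\nu|_U$. By \eqref{eq:dim}, $U\to\fM$ is therefore an open embedding. The identity theorem shows that the period map of $\fM$ takes all its values in $\nu(Q)$. This defines $p:\fM\to Q$, which is a local isomorphism by local Torelli. By \eqref{eq:HR}, the function $\omega\cdot\bar\omega$ does not vanish on the connected set $p(\fM)$. Thus $p(\fM)\subset D$.

The set $p^{-1}(D^0)$ is the complement of a hypersurface in $\fM$, so it is connected. Cover it by small charts, each mapped isomorphically onto a ball that carries a projective family of marked Enriques surfaces. If (2) holds on a nonempty open subset of a chart, Lemma \ref{lem:continue} gives (1) and (2) on the whole chart. Since (2) holds on $U$, both assertions hold everywhere.
\end{proof}

\begin{pro}\label{pro:boundary}
We have $p(\fM)\subset D^0$.
\end{pro}

\begin{proof}
Suppose that $\omega_0=p(y)$ lies on $d^\perp$, with $d\in N$ and $d^2=-2$. Since $p$ is open, we may assume that $N\cap\omega_0^\perp=\Z d$. We first find a birational model of $Y_y$.

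Choose $h\in M\cap P$ orthogonal to no vector of $M$ of square $-2$ or $-4$. Let $\omega\in D$, and let $w\in\Lambda$ be a $(-2)$-vector orthogonal to $\omega$ and $\tilde h$. Write $2w=\tilde u+u'$ with $u'\in N$. Then $2u^2+u'^2=-8$, and both terms are nonpositive. The choice of $h$ forces $u=0$, so $w\in N$.

Let $K_0$ be a marked $K3$ surface with period $\omega_0$ on which $\tilde h$ is nef. Restrict its Kuranishi family to a small ball $U\subset D$ about $\omega_0$, and contract by a large multiple of $\tilde h$. This gives a flat projective family $\bar{\mathcal K}\to U$. By the previous paragraph, $K_0\to\bar K_0$ contracts exactly one curve, of class $\pm d$. For $\omega\in U\cap D^0$, the fibre is the $K3$ cover of $E_\omega$.

The automorphism scheme of a polarized family of $K3$ surfaces with rational double points is finite over the base. Since $U$ is normal, the Enriques involutions extend over $U$. The limit $\sigma_0$ acts as $\theta$ on $H^2(\bar K_0,\Q)=d^\perp$. Its lift to $K_0$ negates the $2$-form, and it fixes both $M(2)$ and the class of the contracted curve. So the invariant part of $\operatorname{NS}(K_0)$ has rank $11$.

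The group $H$ acts on the $n$-th fibre power of $\bar{\mathcal K}$ and preserves the volume forms of the fibres. The quotient is a flat projective family whose fibres have canonical singularities and trivial canonical class. By Proposition \ref{pro:period}(1) and Lemma \ref{lem:continue}(1), $Y_y$ is birational to
\[
V=K_0^n/H.
\]

The variety $V$ is $\Q$-factorial and canonical, with trivial canonical class and Picard number at least $11$. It has transversal $A_1$ singularities generically along the image of $\{x_1=x_2\}$. If $n=2$, the image of $\{x_2=\sigma_0x_1\}$ is a second such locus. Thus there are at least $e_n$ crepant exceptional divisors over $V$. A $\Q$-factorial terminalization $V'\to V$ exists by \cite{BCHM} and extracts all of them. Its Picard number is therefore at least $11+e_n$.

But $V'$ and $Y_y$ are birational minimal models, so they are isomorphic in codimension one and have the same Picard number. This contradicts \eqref{eq:dim}.
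\end{proof}

Theorem \ref{thm:1} follows from Propositions \ref{pro:period}(1) and \ref{pro:boundary}. \qed

\section{Proof of Theorem 1.2}

Use the space $\fM$ of Section 3, with $Y_0=Y$ for (1) and (2), and with $Y_0=X_E$ for (3). Choose $y=(Y,\mu)\in\fM$ and put $y'=(Y',\mu\psi^{-1})$. The hypothesis gives $p(y)=p(y')=:\omega$. Both manifolds are birational to $X_{E_\omega}$, which proves (1).

Now suppose that $\psi$ sends a K\"ahler class to a K\"ahler class. Since K\"ahler cones are open, there is an ample line bundle $L$ on $Y$ such that $L'=\psi(L)$ is ample. Using $p$, regard the two Kuranishi families as families $\cY$ and $\cY'$ over the same small ball $U\subset D^0$. They are polarized by $L$ and $L'$.

For very general $t\in U$, Proposition \ref{pro:period}(2) gives maps $f_t:X_t\dashrightarrow Y_t$ and $f'_t:X_t\dashrightarrow Y'_t$ whose graphs have class $c$. They are isomorphisms in codimension one, and they act on $H^2$ by strict transform of divisors. So $g_t=f'_tf_t^{-1}$ induces the identity on $H^2$ in the markings. It sends $L$ to $L'$, and is therefore an isomorphism. Since $\mathrm{id}\times g_t$ carries the graph of $f_t$ to that of $f'_t$, we have
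\begin{equation}\label{eq:g}
g_{t*}\,c_*=c_*.
\end{equation}

The space of isomorphisms from $(\cY,L)$ to $(\cY',L')$ is finite over $U$ by \cite[Theorem 2]{MM}. It is unramified because the fibres have no nonzero vector fields. After shrinking $U$, it is a finite disjoint union of closed analytic subspaces of $U$. One of these contains $g_t$ for a non-meagre set of $t$, and so equals $U$. We obtain an isomorphism $\cY\to\cY'$ that satisfies \eqref{eq:g} on every fibre. Its restriction $f:Y\to Y'$ induces $\psi$ on the image of $\mu^{-1}c_*$. This image contains $H^2(Y,\C)$ and $H^{2n,0}(Y)$, which proves (2). In case (3) we have $c_*=\mathrm{id}$, so $f_*=\psi$.

For uniqueness in (3), let $f$ be an automorphism of $Y$ that acts trivially on cohomology. We show that $f=\mathrm{id}$; for $Y=X_E$ this is in \cite[Section 5]{H}. By universality and local Torelli, $f$ acts fibrewise on the Kuranishi family. A very general fibre is some $X_t$, where the $K3$ cover has Picard lattice $M(2)$ and the only Hodge isometries of $N$ are $\pm1$. On this fibre, Lemma \ref{lem:natural} shows that $f$ or $\rho f$ is induced by an automorphism $g$ of the $K3$ cover acting trivially on $M(2)$. Hence $g\in\{1,\sigma\}$ and $f\in\{1,\rho\}$. Since $\rho$ negates the volume form, $f$ is the identity on the very general fibre, and so on $Y$. \qed

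\section{Proof of Theorem 1.3}

From now on $n\geq3$ and $Y_0=X_{E_0}$. The space $\fM$ contains all standard marked manifolds, because marked Enriques surfaces form a connected space. By Theorem \ref{thm:2}(3), two points of $\fM$ with the same period and a common K\"ahler class coincide. We first construct a manifold for each point of $\Omega_n$ with rational class, and then determine the K\"ahler cones.

Let $E$ be a marked Enriques surface with period $\omega$. Let $h$ be a positive real multiple of an integral ample class, with $\phi(h)>n$. By \eqref{eq:phi} we have $h^2>n^2$, so $\alpha=h^2/2-n$ is positive. Put $\ch^h=e^h\ch$. Let $\tau_h$ be the standard stability condition \cite{AB,MS} whose heart is the tilt of $\operatorname{Coh}(E)$ at $h\cdot\ch_1^h=0$ and whose central charge is $-\ch^h_2+\alpha\ch_0+i\,h\cdot\ch^h_1$. On a Chern character $(k,u,s)$ the central charge takes the value
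\begin{equation}\label{eq:Z}
Z_h(k,u,s)=-(s+h\cdot u+nk)+i(h\cdot u+kh^2).
\end{equation}
For $v=(1,0,-n)$ we get $Z_h(v)=ih^2$.

We use two standard facts; see \cite[Section 6]{MS} and \cite[Section 2]{BHL}. First, stable objects satisfy the Bogomolov inequality
\[
(h\cdot\ch_1^h)^2\geq2h^2\ch_0\ch_2^h.
\]
Second, for $\lambda\gg0$ the $\tau_{\lambda h}$-semistable objects of class $v$ in the heart are exactly the torsion-free sheaves of class $v$, and they are stable. Indeed, the $\tau_{\lambda h}$ are the top points of the nested semicircular numerical walls for $v$, and the actual walls are bounded.

\begin{lem}\label{lem:walls}
A strictly $\tau_h$-semistable object of class $v$ has one Jordan--H\"older factor of rank one. Each of its other factors has Chern character $(0,r,-m)$, with
\[
r\in\Delta(\omega),\qquad m=h\cdot r\in\{1,\dots,n-1\}.
\]
\end{lem}

\begin{proof}
Let the factors $F_j$ have Chern characters $(k_j,u_j,s_j)$. We have $Z_h(F_j)=id_j$ with $d_j>0$ and $\sum d_j=h^2$. In particular $\ch_2^h(F_j)=\alpha k_j$. Put
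\[
q=\sqrt{1-2n/h^2}>\sqrt{1-2/n}\geq1/\sqrt3.
\]
The Bogomolov inequality gives $d_j\geq|k_j|qh^2$, so $\sum|k_j|\leq1/q<2$. As $\sum k_j=1$, one factor $F_0$ has rank one and all the others have rank zero.

Let $u=\sum_{j\neq0}u_j=-u_0$. From $d_0\geq qh^2$ we get
\begin{equation}\label{eq:upper}
0<h\cdot u\leq(1-q)h^2=\frac{2n}{1+q}<\sqrt2\,n.
\end{equation}
On the other hand, let $w\in M$ satisfy $h\cdot w>0$. The definition of $\phi$ and the Hodge index theorem give
\begin{equation}\label{eq:lower}
h\cdot w>n\ \text{ if }w^2=0,\qquad h\cdot w>\sqrt2\,n\ \text{ if }w^2\geq2.
\end{equation}

By Riemann--Roch and Serre duality,
\begin{equation}\label{eq:RR}
k_j^2+2k_js_j-u_j^2=1-\dim\Ext^1(F_j,F_j)+\dim\Hom(F_j,F_j\otimes K_E).
\end{equation}
The objects $F_j$ and $F_j\otimes K_E$ are stable of the same phase. So the last term is $1$ if they are isomorphic and $0$ otherwise. For $j=0$ their determinants differ. Also $s_0=h\cdot u-n$ by \eqref{eq:Z}. Hence \eqref{eq:RR} gives
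\[
h\cdot u\leq n+u^2/2.
\]
Together with \eqref{eq:upper} and \eqref{eq:lower}, this excludes $u^2\geq0$. Thus $u^2\leq-2$ and $h\cdot u\leq n-1$.

Now let $j\neq0$. By \eqref{eq:Z}, $d_j=h\cdot u_j=-s_j$. This is an integer because $M$ is even, and it lies between $1$ and $n-1$. By \eqref{eq:lower} we have $u_j^2<0$. Then \eqref{eq:RR} forces $u_j^2=-2$, $\Ext^1(F_j,F_j)=0$ and $F_j\cong F_j\otimes K_E$.

Consequently $\pi^*F_j$ is rigid, and its endomorphism algebra is $\C\times\C$, with the factors exchanged by $\sigma$. So $\pi^*F_j=G\oplus\sigma^*G$, where $G$ is spherical of rank zero. The class $w=c_1(G)$ satisfies $w^2=-2$ and $w+\theta w=\tilde u_j$. The vector $w-\theta w\in N\cap\omega^\perp$ then has square $-4$, and it shows that $u_j\in\Delta(\omega)$.
\end{proof}

Write $E^{[n]}_h$ for the moduli space of $\tau_h$-semistable objects of class $v$ with trivial determinant.

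\begin{pro}\label{pro:exist}
Let $(\omega,h-\delta)\in\Omega_n$ with $h$ rational, and let $E$ be the marked Enriques surface of period $\omega$ on which $h$ is ample. Then $E^{[n]}_h$ is smooth and projective. Its universal cover has a marking $y\in\fM$ such that $p(y)=\omega$, the class $h-\delta$ is K\"ahler, and the covering involution acts on $A$ as $\rho^*$.

If a complete curve in $E^{[n]}$ consists of $\tau_h$-stable ideal sheaves, then each class in $M_\R\oplus\R\delta$ has the same degree on it in $E^{[n]}$ as in $E^{[n]}_h$.
\end{pro}

\begin{proof}
Let $\cE\to B$ be an algebraic family, polarized by a multiple of $h$, whose germ at $b$ is the Kuranishi family of $E$. By \cite[Theorems 1.3 and 1.4]{BLMNPS}, the $\tau_h$ form a stability condition over $B$, and the relative moduli space $\cE^{[n]}_h$ is an algebraic space proper over $B$.

By Lemma \ref{lem:walls}, all its objects over $b$ are stable. After shrinking $B$, this holds on every fibre. Such an object $F$ has rank one, so $\Ext^2(F,F)=\Hom(F,F\otimes K_E)^\vee=0$. Therefore $\cE^{[n]}_h\to B$ is smooth.

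Let $t$ be a point near $b$ with $E_t$ unnodal. By Lemma \ref{lem:walls}, no $\tau_{\lambda h}$ with $\lambda\geq1$ has a strictly semistable object of class $v$ on $E_t$. So the fibre over $t$ is $E_t^{[n]}$. In particular, all fibres are connected of dimension $2n$, with numerically trivial canonical class. The stable ideal sheaves form a common open subspace $\mathcal V$ of $\cE^{[n]}$ and $\cE_h^{[n]}$. By properness, all three spaces agree over a nonempty Zariski open set $B^\circ\subset B$.

The Bayer--Macr\`i class $\ell$ is the class of a determinant $\Q$-line bundle on $\cE_h^{[n]}$. Its degree on a curve $C$ in a fibre is $\operatorname{Im}\big(-Z_h(\Phi(\cO_C))/Z_h(v)\big)$, where $\Phi$ is the integral functor of the universal object. This degree is positive, because all the objects are stable \cite[Theorem 1.1]{BM}. On $E_t^{[n]}$ we have $c_1(\cO^{[n]})=-\delta$, and \eqref{eq:Z} gives $\ell=(h-\delta)/h^2$. This class is ample by Nuer's theorem. Hence $\ell^{2n}>0$ on every fibre, and $\ell$ is nef and big on $E^{[n]}_h$.

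The basepoint-free theorem now shows that $\ell$ is semiample on the smooth proper algebraic space $E_h^{[n]}$. More precisely, take a smooth projective modification $W\to E_h^{[n]}$, with relative canonical divisor $J$. Apply \cite[Theorem 2.1]{Fu} to the sub-klt pair $(W,-J)$ and the pullback of $\ell$. The class $K_W-J$ is numerically trivial, and the saturation condition of that theorem holds because all divisors with nonzero discrepancy are exceptional over $E^{[n]}_h$. Since $\ell$ is semiample and positive on curves, it is ample.

Over a small ball $U$ about $b$, let $\cY\to\cE^{[n]}_h|_U$ be the universal cover. Locally over the connected set $U\cap B^\circ$, it is isomorphic as a double cover to the family of the $X_{E_t}$, uniquely up to $\rho$. Transport the standard marking from one point of this set. Then $Y_t\cong X_{E_t}$ as marked manifolds for all $t\in U\cap B^\circ$. By continuity, the central fibre has period $\omega$. It has the other required properties by construction.

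Finally, $\mathcal V\to B$ is smooth. So a complete curve in $\mathcal V_b$ can be moved, as a topological cycle inside $\mathcal V$, to a fibre over $B^\circ$. This proves the last assertion.
\end{proof}

The hyperplanes $h\cdot r=ma$ in the definition of $\Omega_n$ will be called \emph{walls}. They are locally finite in $C_n$. The components of the fibre of $\Omega_n$ over $\omega$ will be called \emph{chambers}.

\begin{pro}\label{pro:cone}
For $\omega\in D^0$, taking K\"ahler cones gives a bijection from $p^{-1}(\omega)$ onto the set of chambers over $\omega$.
\end{pro}

\begin{proof}
\emph{Step 1: K\"ahler cones lie in $C_n$.} A K\"ahler class on $Y_y$ remains K\"ahler on nearby fibres. By Proposition \ref{pro:period}(2), a very general nearby fibre is a standard marked $X_t$ with $E_t$ unnodal. Its K\"ahler cone is $C_n$.

\emph{Step 2: K\"ahler cones meet no wall.} Suppose that a K\"ahler class $x$ of $Y_y$ lies on the wall given by $r\in\Delta(\omega)$ and $0\leq m\leq n-1$. Let $r'$ be as in the definition of $\Delta(\omega)$. Deform $y$ slightly, keeping its period on $r'^\perp$. Then $x$ stays K\"ahler, and we may assume that $N\cap\omega^\perp=\Z r'$. Perturbing and rescaling $x$ gives a rational K\"ahler class $h-\delta$ with
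\[
m<h\cdot r<m+1.
\]

We claim that $\pm r$ are the only $r_1\in\Delta(\omega)$ with $|h\cdot r_1|\leq n$. Both $\tilde r_1$ and $\tilde r$ are congruent to $r'$ modulo $2\Lambda$, so $u_\pm=(r\pm r_1)/2$ lie in $M$. Their squares are even and add up to $-2$, so one of them has nonnegative square. Since $|h\cdot u_\pm|\leq n$, that vector is zero by \eqref{eq:lower}. This proves the claim.

It follows that $(\omega,h-\delta)\in\Omega_n$. By Theorem \ref{thm:2}(3), $Y_y$ is the marked cover of $E_h^{[n]}$ from Proposition \ref{pro:exist}. The class $r$ is effective on $E$. Each component of an effective divisor of class $r$ has degree less than $n$. By \eqref{eq:lower} it is a smooth rational curve, and by the claim its class is $r$. So there is exactly one effective divisor of class $r$, a smooth rational curve $R$.

Let $\xi\in E^{[n]}$, and suppose that $k=\operatorname{length}(\xi\cap R)\leq m+1$. We show that $I_\xi$ is $\tau_h$-stable. Otherwise it is strictly $\tau_{\lambda h}$-semistable for some $\lambda\geq1$. Let $F$ be the last proper term of a Jordan--H\"older filtration. A subobject of $I_\xi$ in the tilted heart is a torsion-free sheaf. By Lemma \ref{lem:walls}, $F$ has rank one, so it is a subsheaf of $I_\xi$. By the same lemma and the claim,
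\[
\ch(I_\xi/F)=(0,r,-m'),\qquad m'=\lambda h\cdot r\geq m+1.
\]
Thus $F$ is an ideal sheaf contained in $\cO_E(-R)$. Hence $I_\xi/F$ surjects onto $I_\xi\cdot\cO_R=\cO_R(-k)$, with kernel of finite length. Taking Euler characteristics gives $-m'\geq1-k$. So $k\geq m+2$, a contradiction.

Now fix $n-m-1$ distinct points outside $R$, and let $m+1$ points move in a basepoint-free pencil on $R$. This gives a complete curve of stable ideal sheaves. The pencil has ramification divisor of degree $2m$, so a class $h'-a'\delta$ has degree $h'\cdot r-ma'$ on this curve. By Proposition \ref{pro:exist}, the same formula holds in $E^{[n]}_h$. Then $x$ has degree zero on a curve in $Y_y$, which is impossible.

\emph{Step 3: K\"ahler cones fill the chambers.} By Steps 1 and 2, the K\"ahler cone of $Y_y$ lies in one chamber. Suppose that it has a boundary point $x$ inside this chamber. Then $x$ is nef, and $x^{2n}>0$ because $x\in C_n$ is K\"ahler on a deformation. So $x$ is big. Apply the cone theorem to $Y_y$, with a small multiple of an effective divisor of class $x$ minus a small ample class as boundary. It shows that the nef cone is rational polyhedral near $x$. We may therefore take $x$ rational.

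By Proposition \ref{pro:exist}, $x$ is K\"ahler on some $Y_{y'}$ with $p(y')=\omega$. The two K\"ahler cones meet, so $y=y'$. This is a contradiction. Thus every K\"ahler cone is a chamber. Every chamber occurs by Proposition \ref{pro:exist}, and it occurs once by Theorem \ref{thm:2}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Propositions \ref{pro:exist} and \ref{pro:cone} prove (2). They also identify $\Omega_n$ with the set of pairs consisting of a point of $\fM$ and a K\"ahler class. Two markings of the same manifold differ by a parallel transport operator $\gamma:A\to A$. We show that the group of these operators is generated by $\rho^*$ and the image of $\Gamma$. Since $\rho^*$ acts trivially on $\Omega_n$, this will prove (1).

The group $\Gamma$ permutes the standard markings, so it acts by parallel transport operators. Conversely, let $\gamma$ be given. For very general $y$, both $y$ and $\gamma y$ are standard marked manifolds of unnodal surfaces. So $\gamma$ is induced by an isomorphism $f:X_t\to X_{t'}$, and it preserves $C_n$.

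The closed cone $\overline{C_n}$ is locally polyhedral wherever $h^2>0$. Its other points satisfy $a=0$ by \eqref{eq:phi}. At these points it is not locally polyhedral, because its face $\{a=0\}$ is the round cone $\overline P$. These points span $M_\R$. Hence $\gamma$ preserves $M_\R$ and $P$. Rational classes in $P$ are pullbacks of ample classes on $K^n/H$, so Lemma \ref{lem:natural} applies to $f$. It shows that $\gamma$ or $\rho^*\gamma$ comes from $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The universal cover of a deformation of $E^{[n]}$ has a marking $y\in\fM$ in which the covering involution acts as $\rho^*$. Propositions \ref{pro:exist} and \ref{pro:cone} present $Y_y$ as the cover of a moduli space, with a covering involution that also acts as $\rho^*$. The two involutions agree by Theorem \ref{thm:2}(3).

(2) If $\Delta(\omega)$ is empty, there is only one chamber. If $r\in\Delta(\omega)$, choose a chamber inside $\{0<h\cdot r<a\}$. Its closure meets $\{a=0\}$ inside $r^\perp$. The K\"ahler cone of a standard marked $X_{E'}$ has a whole facet in $\{a=0\}$, and $\Gamma$ preserves this property. So the chosen chamber does not belong to any $X_{E'}$.

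(3) The ample cone is the chamber containing $h_0-\varepsilon\delta$, for $h_0$ ample and $\varepsilon>0$ small. It is cut out in $C_n$ by the inequalities $h\cdot r>(n-1)a$ for effective $r\in\Delta(\omega)$. An irreducible curve of nonnegative square has $h$-degree greater than $na$, by \eqref{eq:lower}. So it suffices to impose the inequalities for smooth rational curves.
\end{proof}

\end{document}
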